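\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\bC}{\mathbb C}
\newcommand{\bH}{\mathbb H}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\begin{document}

\begin{center}
  \LARGE\bfseries Abelian Symmetries of\\ Complete HyperKähler Manifolds
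\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
  The classification of complete hyperKähler four-manifolds with a
  tri-Hamiltonian circle action rests on the fact that the moment map
  identifies the orbit space with $\bR^3$.  We prove the corresponding
  statement with no restriction on dimension or rank: on a connected
  complete hyperKähler manifold, the moment map of any effective
  tri-Hamiltonian action of a connected Abelian group is open,
  surjective and has connected fibres.  For circle actions we deduce a
  sharp bound on the length of the generator in terms of a
  Gibbons-Hawking potential, whose equality case contains the
  four-dimensional classification.  We also find the global form of the
  functions that govern twists between complete metrics.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

A hyperKähler manifold has three symplectic forms, so a group acting in
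a Hamiltonian way has three moment maps.  Together these form the
hyperKähler moment map~$\mu$, whose level sets are the starting point
for the quotient construction of Hitchin, Karlhede, Lindström and
Roček~\cite{HKLR}.  For a torus acting on a compact connected
symplectic manifold, Atiyah~\cite{Atiyah} used Morse theory to show
that the moment map has convex image and connected fibres.  That method
does not apply to~$\mu$: its components are harmonic, the manifold is
non-compact, and as a rule $\mu$ is not proper.

For complete metrics, the image and fibres of $\mu$ have been
determined when the torus is as large as possible.
Bielawski~\cite{Bielawski} classified the complete $4n$-manifolds of
finite topological type with an effective tri-Hamiltonian action
of~$T^n$.  In dimension four, Swann \cite[Theorem~3.1]{Swann} removed
the topological hypothesis: $\mu$ identifies the orbit space with
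$\bR^3$, and the metric is one of those of Gibbons and
Hawking~\cite{GH} or of Anderson, Kronheimer and LeBrun~\cite{AKL}, up
to Taub-NUT deformation.  Dancer and Swann~\cite{DS} extended this to
all~$n$ and concluded that $\mu$ is then surjective with connected
fibres.  They also showed that both properties can fail for non-Abelian
groups.  These classifications depend on having an explicit Ansatz for
the metric, and there is no such description for smaller tori.  For a
circle acting in higher dimensions, Swann proved that $\mu$ is open,
and he noted at the end of \cite[\S7]{Swann} that connectedness of the
fibres would make his local description of twists global.

Here we settle these questions for all connected Abelian groups.  Our
main result, Theorem~\ref{thm:main}, is that \emph{on a connected
complete hyperKähler manifold, the moment map of an effective
tri-Hamiltonian action of a connected Abelian group is open and
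surjective, and all its fibres are connected}.  Nothing is assumed about
dimension, topology, curvature or volume growth, the group need not be
compact, and singular fibres are included.

We begin in \S\ref{sec:estimates} with estimates for a single
tri-holomorphic Killing field~$X$.  The function $1/\norm X^2$ is
superharmonic in each quaternionic direction, and this forces $X$ to
grow at most linearly.  The main theorem is stated, and reduced to the
case of a torus, in \S\ref{sec:abelian}.  Linear growth allows us to
complexify the action, and in \S\ref{sec:orbits} we use Kiselman's
minimum principle~\cite{Kiselman} to show that the components of the
regular parts of the fibres form a Hausdorff manifold.  The application
of this principle to Kähler moment maps is due to Heinzner and
Huckleberry~\cite{HH}.  In \S\ref{sec:regular} we prove that this
manifold has only one sheet, by comparing two Green's functions.  That
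idea comes from Schoen and Yau~\cite{SY}, whose injectivity theorem is
used in \cite{Bielawski,Swann}.  Our space of components has no evident
complete metric to which their theorem would apply, so we make the
estimates on hyperKähler quotients instead.  Singular fibres are treated
in \S\ref{sec:singular}, where the delicate case is that of a
fixed-point set of codimension four.

Finally, in \S\ref{sec:twists} we return to circle actions.  In every
dimension, $1/\norm X^2$ is bounded below by the potential of a complete
four-manifold, with one centre for each fixed component of codimension
four.  Equality is automatic in dimension four, which gives the
classification of~\cite{Swann} for arbitrary tri-holomorphic Killing
fields.  We then show that the function governing a twist between
complete metrics is a difference of two such potentials.

\section{Fundamental estimates}
\label{sec:estimates}

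Throughout, $M$ is a connected complete hyperKähler manifold with
metric~$g$ and complex structures $I_1=I$, $I_2=J$, $I_3=K$.  We put
$I_0=1$, and $\omega_a=g(I_a\cdot,\cdot)$ for $a=1,2,3$.  Let $X$ be a
non-zero tri-holomorphic Killing field.  Then $A=\nabla X$ is
skew-adjoint and commutes with each~$I_a$, so the components of the zero
set of $X$ are closed, totally geodesic, hyperKähler submanifolds of
codimension at least four.  We write $\bH X$ for the span of the $I_aX$
and put
\[
  V=1/\norm X^2,
\]
with $V=+\infty$ at zeros of~$X$.  A moment map for $X$ is a map
$\mu\colon M\to\bR^3$ with $\grad\mu_a=I_aX$.

For a function $f$ and a tangent vector $v$, let
$\Delta_vf=\sum_{a=0}^3\nabla df(I_av,I_av)$.  Summing over a
quaternionic orthonormal basis gives the Laplacian $\Delta f$.  Write
$\kappa(v,w)=g(R(v,w)w,v)$.  By the Bianchi identity,
$\kappa(v,w)+\kappa(Iv,w)=g(R(v,Iv)Iw,w)$.  As $R(J\cdot,J\cdot)=R$, the
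right-hand side changes sign when $v$ is replaced by~$Jv$.  Hence
\begin{equation}
  \label{eq:curv}
  \sum_{a=0}^3\kappa(I_av,w)=0.
\end{equation}
The first part of the next lemma says that $\mu$ is a harmonic morphism,
as was observed by Benyounes, Loubeau and Pantilie~\cite{BLP}.

\begin{lemma}
  \label{lem:formulae}
  If $\mu$ is a moment map for $X$, then
  $\Delta(f\circ\mu)=\norm X^2(\Delta f)\circ\mu$ for smooth
  functions~$f$ on open subsets of~$\bR^3$.  Whether or not $\mu$
  exists, we have $\Delta_v\norm X^2=8\norm{Av}^2$ and, where $X\ne0$,
  \begin{equation}
    \label{eq:V}
    \Delta_vV=-8V^2\norm{(Av)^\bot}^2,
  \end{equation}
  with $\bot$ denoting the component orthogonal to $\bH X$.
\end{lemma}

\begin{proof}
  The gradients of the $\mu_a$ are orthogonal and of length $\norm X$.
  Also $\Delta\mu_a=\tr(I_aA)=0$, since $I_aA$ anti-commutes with the
  other two complex structures.  This gives the first formula.

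  For $f=\norm X^2$, the Killing equation gives $df(v)=2g(Av,X)$ and
  $\nabla df(v,v)=2\norm{Av}^2-2\kappa(v,X)$.  So
  $\Delta_vf=8\norm{Av}^2$ by~\eqref{eq:curv}, while
  $\sum_a df(I_av)^2=4f(\norm{Av}^2-\norm{(Av)^\bot}^2)$.  Now
  substitute in
  $\Delta_vV=-f^{-2}\Delta_vf+2f^{-3}\sum_a df(I_av)^2$.
\end{proof}

Thus $\norm X^2$ is subharmonic and $V$ is superharmonic.  Away from the
zeros of~$X$, the function $V$ is harmonic exactly when $\bH X$ is
parallel.  Using \eqref{eq:V} in the radial direction alone gives a
growth estimate, in the spirit of Liu's three-circle theorem~\cite{Liu}.

\begin{proposition}
  \label{prop:growth}
  Let $r$ be the distance from a point $o\in M$.  Then
  $\norm X\leqslant r\max_{\{r\leqslant1\}}\norm X$ where
  $r\geqslant1$.  In particular, $IX$, $JX$ and $KX$ are complete.
\end{proposition}

\begin{proof}
  Let $c=\min_{\{r\leqslant1\}}V$.  It is enough to prove
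  $V\geqslant cr^{-\beta}$ on $\{r\geqslant1\}$ for each $\beta>2$.  If
  this fails, then, as $V>0$, the function $V-cr^{-\beta}$ attains a
  negative minimum over this set at a point $x$ with $r(x)=R>1$ and
  $X_x\ne0$.

  Let $\gamma$ be a minimal unit speed geodesic from $o$ to~$x$ and put
  $v=\dot\gamma(R)$.  Set $\ell_0(\eps)=R+\eps$.  For $a=1,2,3$, let
  $\ell_a(\eps)$ be the length of the curve
  $t\mapsto\exp_{\gamma(t)}(\eps tR^{-1}I_a\dot\gamma)$.  Then
  $\ell_a'(0)=0$ for these~$a$, and the second variation formula with
  \eqref{eq:curv} gives $\sum_{a=1}^3\ell_a''(0)=3/R$.  Since
  $r(\exp_x\eps I_av)\leqslant\ell_a(\eps)$, each of the four functions
  $V(\exp_x\eps I_av)-c\ell_a(\eps)^{-\beta}$ has a local minimum at
  $\eps=0$.  But the sum of their second derivatives is
  $\Delta_vV-c\beta(\beta-2)R^{-\beta-2}<0$.
\end{proof}

We will need some analysis on hyperKähler quotients, and these may be
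orbifolds.  So let $Q$ be a connected complete hyperKähler orbifold.
Lemma~\ref{lem:formulae} is local and holds on~$Q$.  Being Ricci-flat,
$Q$ satisfies the condition $\mathrm{CD}(0,\dim Q)$ by
\cite[\S7]{GKMS}.  It therefore has volume doubling and a
scale-invariant Poincaré inequality~\cite{Rajala}, and Moser iteration
gives the usual Harnack estimates, see \cite[Chapters~8 and~9]{BB}.

To state these, write $B_r$ for the balls about any fixed centre and
$\norm f_{\beta,r}=(\vol(B_r)^{-1}\int_{B_r}\abs f^\beta)^{1/\beta}$.
Our sub- and superharmonic functions are continuous, the latter being
allowed the value $+\infty$ on a null set.  There are constants
$\alpha>0$, $\lambda\geqslant2$ and~$C$, depending only on $\dim Q$,
such that if $u>0$ is superharmonic on $B_{\lambda r}$, then
\begin{equation}
  \label{eq:super}
  \norm u_{\alpha,r}\leqslant C\inf_{B_r}u,\qquad
  \norm{\nabla\log u}_{2,r}\leqslant C/r.
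\end{equation}
If $f\geqslant0$ is subharmonic on $B_{\lambda r}$, then for each
$\beta>0$
\begin{equation}
  \label{eq:sub}
  \sup_{B_r}f\leqslant C_\beta\norm f_{\beta,2r},
\end{equation}
where $C_\beta$ depends only on $\beta$ and $\dim Q$.  The value of $C$
may change from line to line.

\begin{lemma}
  \label{lem:liouville}
  If $0\leqslant f\leqslant u$ on $Q$, with $f$ subharmonic and $u$
  superharmonic, then $\sup f\leqslant C\inf u$.
\end{lemma}

\begin{proof}
  For $\delta>0$, the estimates above give
  $\sup_{B_r}f\leqslant C\inf_{B_{2r}}(u+\delta)$.  Let $r\to\infty$ and
  $\delta\to0$.
\end{proof}

If a moment map $\nu$ omitted a value~$q$, then $1/\norm{\nu-q}$ would
be a positive harmonic function, which on a manifold contradicts Yau's
Liouville theorem~\cite{Yau}.  We require this with a uniform bound.

\begin{lemma}
  \label{lem:onto}
  Let $\nu\colon Q\to\bR^3$ be a moment map for a tri-holomorphic
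  Killing field~$X$ with $X_x\ne0$.  Then $\nu$ takes each value
  $q\in\bR^3$ within distance $C\norm{q-\nu(x)}/\norm{X_x}$ of~$x$,
  where $C$ depends only on $\dim Q$.
\end{lemma}

\begin{proof}
  Suppose $\rho=\norm{\nu-q}$ has no zero in the ball $B_{4\lambda r}$
  about~$x$.  Then $1/\rho$ is harmonic there, so \eqref{eq:super} and
  \eqref{eq:sub} give $\rho\leqslant C\rho(x)$ on $B_{2r}$.  Now
  $\norm X=\rho\norm{\nabla\log\rho}$, so the mean of $\norm X^2$ over
  $B_{2r}$ is at most $C\rho(x)^2/r^2$.  As $\norm X^2$ is subharmonic,
  \eqref{eq:sub} gives $r\leqslant C\rho(x)/\norm{X_x}$.
\end{proof}

\section{HyperKähler manifolds with Abelian symmetry}
\label{sec:abelian}

Let $G$ be a connected Abelian Lie group acting effectively on~$M$ by
tri-holomorphic isometries.  We identify each $X\in\fg$ with the vector
field it generates.  The action is \emph{tri-Hamiltonian} if there is a
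$G$-invariant map
$\mu=(\mu_1,\mu_2,\mu_3)\colon M\to\fg^*\otimes\bR^3$ such that
$\mu^X=\langle\mu,X\rangle$ is a moment map for each $X\in\fg$.
Invariance means that $\omega_a(X,Y)=0$ for all $X,Y\in\fg$.  It follows
that the set of regular points of $\mu$ is the set $M'$ on which $G$
acts locally freely.

\begin{theorem}
  \label{thm:main}
  Let $M$ be a connected complete hyperKähler manifold with an effective
  tri-Hamiltonian action of a connected Abelian Lie group~$G$.  Then the
  moment map $\mu\colon M\to\fg^*\otimes\bR^3$ is open and surjective,
  and every fibre of $\mu$ is connected.
\end{theorem}

\begin{corollary}
  The hyperKähler quotient of $M$ by an effective tri-Hamiltonian torus
  action is non-empty and connected at every level.  \qed
\end{corollary}

Two examples show the limits of the theorem.  Firstly, $\mu$ need not be
a submersion over any open set.  Take a dense sequence $(r_i)$ in
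$\bR^3$ and let $p_i\to\infty$ rapidly.  On the product of the
Anderson-Kronheimer-LeBrun manifolds with centres $(p_i)$ and
$(r_i-p_i)$, each $r_i$ is a critical value for the diagonal circle.

Secondly, for non-Abelian groups even a central fibre can be
disconnected.  Let $\mathrm{SU}(2)$ act diagonally on
$T^*\bC^2\times T^*\bC^2$, and let $\mathrm U(1)$ act on the second
factor via scalars.  Use columns $x_j$ and rows $y_j$ as coordinates,
and a subscript $0$ for the trace-free part.  One central fibre is given
by
\[
  \sum_j(x_jy_j)_0=0=\sum_j(x_jx_j^*-y_j^*y_j)_0,\qquad
  y_2x_2=1,\qquad \norm{x_2}=\norm{y_2}.
\]
As $\det(xy)_0=-(yx)^2/4$, we have $y_1x_1=\pm1$ on this fibre.  Both
signs occur: take $(x_2,y_2)=(e_1,e_1^T)$, and $(x_1,y_1)=(e_2,e_2^T)$
or $(e_1,-e_1^T)$.

\medskip

We start the proof of the theorem by showing that it follows from the
case of a torus.  All three conclusions descend from the universal
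cover, to which $\fg$ and $\mu$ lift, so let $M$ be simply-connected.
The closure $\overline G$ of $G$ in the isometry group is isomorphic to
some $T^a\times\bR^b$, and it acts properly and tri-holomorphically.
Extend $X\mapsto\mu^X$ linearly to moment maps $\mu^Y$ for all
$Y\in\overline\fg$.  For $X\in\fg$, the map $\mu^X$ is
$\overline G$-invariant by continuity, so $\omega_a(X,Y)=0$.  Hence
$\mu^Y$ is invariant under~$G$, and so under~$\overline G$.  Thus
$\overline G$ is tri-Hamiltonian; call its moment map~$\overline\mu$.

Stabilisers are compact, so the lattice $D=\bZ^b\subset\bR^b$ acts
freely and properly.  The torus $\overline G/D$ acts effectively on the
complete manifold $M/D$.  By the torus case, $\overline\mu$ is open and
surjective, and $F/D$ is connected for each fibre~$F$.  But $D$ lies in
the connected group $\overline G$, so it preserves each component
of~$F$, and $F$ is connected.  Finally, $\mu$ is the composition of
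$\overline\mu$ with a linear surjection.  It is therefore open and
surjective.  Its fibres are connected, because an open surjection with
connected fibres has connected pre-images of connected sets.

For the next three sections $G=T$ is a torus, with Lie algebra~$\ft$.

\section{Complex orbits}
\label{sec:orbits}

For $X,Y\in\ft$, the fields $X$ and $IY$ are $I$-holomorphic and all
commute.  They are complete by Proposition~\ref{prop:growth}, so they
generate a holomorphic action of $\ft_\bC=\ft\oplus i\ft$.  This action
preserves $M'$ and the holomorphic map $\mu_\bC=\mu_2+i\mu_3$.  For
$s\in\ft$, let $\varphi_s$ be the time-one flow of~$Is$.  The derivative
of $s\mapsto\mu_1(\varphi_sx)$ is the symmetric form $g(X,Y)$, evaluated
at $\varphi_sx$.  So this map is the gradient in~$s$ of
\[
  \Psi(x,s)=\int_0^1\langle\mu_1(\varphi_{\tau s}x),s\rangle\,d\tau,
\]
and $\Psi(x,\cdot)$ has positive definite Hessian when $x\in M'$.  For
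$\zeta\in\ft^*$, put
\begin{equation}
  \label{eq:u}
  u_\zeta(x)=\inf_{s\in\ft}\bigl(\Psi(x,s)-\langle\zeta,s\rangle\bigr).
\end{equation}

We call a function \emph{quasi-plurisubharmonic} if it is locally the
sum of a smooth function and a plurisubharmonic function that is not
identically $-\infty$.  The set where it equals $-\infty$ is locally
pluripolar.  Recall that a closed locally pluripolar subset of a
connected complex manifold has dense connected complement.  Kiselman's
minimum principle~\cite{Kiselman} says that if $U$ is a ball and
$\Phi(x,\theta+is)$ is plurisubharmonic on $U\times\bC^k$ and
independent of $\theta\in\bR^k$, then $\inf_s\Phi$ is plurisubharmonic
on~$U$ or identically $-\infty$.  The next lemma follows the method
of~\cite{HH}.

\begin{lemma}
  \label{lem:kiselman}
  Let $W$ be a connected, $\ft_\bC$-invariant, $I$-complex submanifold
  of~$M'$, and let $\zeta\in\mu_1(W)$.  Then
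  \begin{enumerate}
  \item $u_\zeta$ is quasi-plurisubharmonic on~$W$,
  \item the points of $W$ whose $\ft_\bC$-orbits miss
    $\mu_1^{-1}(\zeta)$ form a closed locally pluripolar set, and
  \item $W\cap\mu_1^{-1}(\zeta)$ is connected.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $a\colon W\times\ft_\bC\to W$ be the action and $\pi$ the
  projection to~$W$, and use coordinates $\theta+is$ on~$\ft_\bC$.  The
  form $a^*\omega_1-\pi^*\omega_1-2i\partial\bar\partial\Psi$ is closed
  and of type~$(1,1)$.  Its contraction with $\partial/\partial\theta$
  is $d(\mu_1\circ a)-d(\partial\Psi/\partial s)=0$, and by type it is
  also annihilated by $\partial/\partial s$.  It is therefore a
  pull-back from~$W$.  As it vanishes on $W\times\{0\}$, it is zero.

  So if $\omega_1=2i\partial\bar\partial\chi$ on a ball $U\subset W$,
  then $\chi+\Psi-\langle\zeta,s\rangle$ is plurisubharmonic on
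  $U\times\ft_\bC$.  By the minimum principle, $\chi+u_\zeta$ is
  plurisubharmonic or identically $-\infty$.  Now $u_\zeta$ is finite
  at each point whose orbit meets $\mu_1^{-1}(\zeta)$, since the convex
  function in \eqref{eq:u} then has a critical point.  As $W$ is
  connected, (i) follows.

  The set $\mu_1(W)$ is open, so $\zeta$ is interior to a simplex with
  vertices $\zeta_j\in\mu_1(W)$.  Off a locally pluripolar set, all the
  $u_{\zeta_j}(x)$ are finite.  For such~$x$ we have
  \[
    \Psi(x,s)-\langle\zeta,s\rangle\geqslant
    \max_j\langle\zeta_j-\zeta,s\rangle+\min_ju_{\zeta_j}(x),
  \]
  which tends to $+\infty$ with $\norm s$.  So the infimum in
  \eqref{eq:u} is attained, and the orbit of $x$ meets
  $\mu_1^{-1}(\zeta)$.  Let $W_\zeta$ be the set of all $x\in W$ for
  which $\mu_1(\varphi_sx)=\zeta$ has a solution $s(x)$.  By strict
  convexity and the Implicit Function Theorem, $W_\zeta$ is open and
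  $s(x)$ is unique and continuous.  This proves~(ii).  Hence $W_\zeta$
  is connected, and so is its image $W\cap\mu_1^{-1}(\zeta)$ under
  $x\mapsto\varphi_{s(x)}x$.
\end{proof}

Call a component of a fibre of $\mu|_{M'}$ a \emph{leaf}, and write
$x\sim y$ when $x$ and $y$ lie on the same leaf.  A \emph{box} in
$\ft^*\otimes\bR^3$ is a product of three open balls in~$\ft^*$.

\begin{lemma}
  \label{lem:box}
  Let $\sigma,\sigma'\colon B\to M'$ be continuous sections of $\mu$
  over a box.  If $\sigma(p)\sim\sigma'(p)$ for one $p\in B$, then this
  holds for all $p\in B$.
\end{lemma}

\begin{proof}
  Suppose $q\in B$ differs from $p$ only in its first component.  The
  common leaf over $p$ and the paths $\sigma[p,q]$ and $\sigma'[p,q]$
  lie in one component $W$ of a fibre of $\mu_\bC|_{M'}$.
  Lemma~\ref{lem:kiselman}(iii) gives $\sigma(q)\sim\sigma'(q)$.  The
  other two components are changed in the same way, using $J$ and~$K$.
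\end{proof}

Let $\mathcal L=M'/{\sim}$ be the space of leaves.  As $\mu|_{M'}$ is a
submersion, Lemma~\ref{lem:box} shows that the leaves meeting a local
section form an open subset of~$\mathcal L$, and that two such subsets
over the same box are equal or disjoint.  So $\mathcal L$ is a Hausdorff
manifold, and $\mu$ induces a local diffeomorphism
$\mathcal L\to\ft^*\otimes\bR^3$.

\section{The regular locus}
\label{sec:regular}

We now show that this local diffeomorphism is injective.

\begin{proposition}
  \label{prop:regular}
  For each $p\in\ft^*\otimes\bR^3$, the set $M'\cap\mu^{-1}(p)$ is
  connected or empty.
\end{proposition}

\begin{proof}
  We use induction on $\dim T$, the case $\dim T=0$ being trivial.
  Write $T=T'\times S^1$, $\mu=(\mu',\nu)$ and $p=(p',q)$.  Given two
  points of $M'\cap\mu^{-1}(p)$, choose sections through them over a
  common box.  By Lemma~\ref{lem:box} we may move $p$ within the box.
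  So by Sard's Theorem we may assume that $p$ is a regular value of
  $\mu$ and $p'$ is a regular value of~$\mu'$.  Add a constant to $\nu$
  so that $q=0$.

  By induction, $P=(\mu')^{-1}(p')$ is connected.  Thus $Q=P/T'$ is a
  connected complete hyperKähler orbifold~\cite{HKLR}.  The remaining
  circle gives a tri-holomorphic Killing field $X$ on~$Q$, with moment
  map~$\nu$.  Put $V=1/\norm X^2$ and $\rho=\norm\nu$.  The set where
  $X\ne0$ is $Q'=(P\cap M')/T'$.  It is non-empty, so its complement has
  codimension at least four, and $Q'$ is connected.  Since $p$ is a
  regular value, $\rho>0$ on $Q\setminus Q'$.

  Let $\Omega$ be the part of $\mathcal L$ over $\{p'\}\times\bR^3$.  It
  is the image of $Q'$, so it is a connected three-manifold, and $\nu$
  induces a local diffeomorphism $\Omega\to\bR^3$.  Give $\Omega$ the
  pulled-back flat metric and write $D$ for its gradient.  We must show
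  that $\rho$ has only one zero on~$\Omega$.

  Fix one zero~$y$.  The function $1/\rho$ is positive, superharmonic
  and non-constant.  So $\Omega$ has a minimal positive Green's function
  $\Gamma$ with pole at~$y$, normalised so that $\Gamma-1/\rho$ is
  harmonic near~$y$, and $\Gamma\leqslant1/\rho$.  Consider
  \[
    f=\norm{D(\rho\Gamma)}^{1/2}.
  \]
  We claim that $f$ is subharmonic on~$\Omega$.  Where $\rho>0$, use the
  inverted coordinates $\xi=\nu/\rho^2$.  In these, $\rho\Gamma$ is the
  Kelvin transform of $\Gamma$ and so is harmonic.  For a harmonic
  function of three variables, the square root of the norm of the
  gradient is subharmonic~\cite{SW}.  Thus
  $\norm{D_\xi(\rho\Gamma)}^{1/2}=\rho f$ is subharmonic in~$\xi$, and
  its Kelvin transform $f$ is subharmonic in~$\nu$.  Near a zero
  of~$\rho$, the function $\rho\Gamma$ is a constant plus $\rho$ times a
  harmonic function.  So $f$ extends continuously, and hence
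  subharmonically, over these isolated points.

  Now pull $\Gamma$ and $f$ back to~$Q'$.  By Lemma~\ref{lem:formulae}
  they are superharmonic and subharmonic respectively.  Near a point of
  $Q\setminus Q'$, the function $\Gamma$ is harmonic and bounded, so it
  extends smoothly.  Thus $\Gamma$ is a positive superharmonic function
  on all of~$Q$.  As $\nu$ is surjective by Lemma~\ref{lem:onto}, we
  have $\inf_Q\Gamma=0$.  Since
  $\norm{D\Gamma}=V^{1/2}\norm{\nabla\Gamma}$, we also have
  \begin{equation}
    \label{eq:f}
    f^2\leqslant\Gamma\bigl(1+\rho V^{1/2}\norm{\nabla\log\Gamma}\bigr).
  \end{equation}

  Take balls $B_r$, $r\geqslant1$, about a fixed point of~$Q'$, and let
  $L_r=\sup_{B_r}\norm X$.  As $\norm{\nabla\rho}\leqslant\norm X$, we
  have $\rho\leqslant CrL_r$ on~$B_r$, with $C$ independent of~$r$.
  Applying \eqref{eq:super} to $V$ and to $\Gamma$ gives
  \[
    \norm{V^{1/2}}_{2\alpha,r}\leqslant\frac C{L_r},\qquad
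    \norm{\nabla\log\Gamma}_{2,r}\leqslant\frac Cr,\qquad
    \norm\Gamma_{\alpha,r}\leqslant C\inf_{B_r}\Gamma.
  \]
  Define $\beta$ by $1/\beta=1/(2\alpha)+1/2+1/\alpha$ and apply
  Hölder's inequality to~\eqref{eq:f}.  The factors $r$ and $L_r$
  cancel, leaving
  \begin{equation}
    \label{eq:decay}
    \norm{f^2}_{\beta,r}\leqslant C\inf_{B_r}\Gamma\longrightarrow0
    \qquad\text{as $r\to\infty$.}
  \end{equation}

  Near each point of $Q\setminus Q'$, inequality \eqref{eq:f} gives
  $f=O(V^{1/4})$.  So for $\eps>0$, the function $\max(f-\eps V,0)$
  vanishes near $Q\setminus Q'$ and extends to a subharmonic function
  on~$Q$.  It is at most~$f$, so it is zero by \eqref{eq:sub} and
  \eqref{eq:decay}.  Letting $\eps\to0$ gives $f=0$.  Hence $\rho\Gamma$
  is constant on~$\Omega$, and $\Gamma=1/\rho$.  But $\Gamma$ has only
  one pole, so $y$ is the only zero of~$\rho$.
\end{proof}

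\section{Singular fibres}
\label{sec:singular}

Let $\mu_\bH\colon\bH\to\bR^3$ be the quadratic moment map of the
standard circle action.  It has $\norm{\mu_\bH(v)}=\norm v^2/2$, is a
submersion away from~$0$, and induces a homeomorphism
$\bH/S^1\to\bR^3$.  We first compare $\mu$ with its linear model.  For
circles, cf.\ \cite[Proposition~7.1 and Corollary~7.2]{Swann}.

\begin{lemma}
  \label{lem:local}
  The map $\mu$ is open.  Each $y\in M$ either is a limit of points of
  $M'\cap\mu^{-1}(\mu(y))$, or lies on a codimension four component of
  the fixed-point set of some circle in~$T$.
\end{lemma}

\begin{proof}
  We may take $\mu(y)=0$.  Let $S$ be the identity component of the
  stabiliser of~$y$ and split $\ft=\ft_0\oplus\fs$.  There is an
  orthogonal quaternionic decomposition
  \[
    T_yM=\bH(\ft_0\cdot y)\oplus E_0\oplus\bH_1\oplus\dots\oplus\bH_m,
  \]
  where $S$ acts trivially on the first two summands and with non-zero
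  weight $\alpha_j$ on $\bH_j\cong\bH$.  The $\alpha_j$ span $\fs^*$,
  because the action is effective.  The derivative of $\mu^\fs$ vanishes
  at~$y$, and its Hessian is that of the linear action.  So as
  $\eps\to0$, the $S$-invariant maps
  $\mu_\eps(v)=(\eps^{-1}\mu^{\ft_0},\eps^{-2}\mu^\fs)(\exp_y\eps v)$
  converge in $C^1$ on compact sets to
  \[
    \mu_0(v)=\Bigl(d\mu^{\ft_0}_y(v),\
    \sum_j\alpha_j\otimes\mu_\bH(v_j)\Bigr).
  \]

  Number the weights so that $\alpha_1,\dots,\alpha_l$ is a basis, and
  let $E$ be the sum of $(\operatorname{Im}\bH)(\ft_0\cdot y)$ and
  $\bH_1,\dots,\bH_l$.  Then $\mu_0$ identifies $E/S$ homeomorphically
  with $\ft^*\otimes\bR^3$.  Under this identification, and for small
  $\eps$, the map $\mu_\eps$ is within $1/2$ of the identity on the
  closed unit ball.  By Brouwer degree, the image of this ball is a
  neighbourhood of~$0$.  So $\mu$ is open.

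  Suppose each $\alpha_j$ lies in the span of the others.  Then there is
  a relation $\sum_jc_j\alpha_j=0$ with every $c_j\ne0$.  Choose
  $v_j\in\bH_j$ with $\mu_\bH(v_j)=(c_j,0,0)$.  Then $\sum_jv_j$ is a
  regular zero of~$\mu_0$, so $\mu_\eps$ has a regular zero nearby for
  all small~$\eps$.  This gives the first alternative.  Otherwise, all
  the weights but one vanish on some circle in~$S$, and the second
  alternative holds.
\end{proof}

For the next two results, let $T=S^1$ be generated by $X$, with
period~$2\pi$.  Suppose $Z$ is a codimension four component of the
fixed-point set, and let $p=\mu(Z)$.  By effectiveness, the weight on
the normal bundle is $\pm1$.  At the exponential of a normal vector~$v$
we thus have $\norm X^2=\norm v^2+O(\norm v^4)$ and
$2\norm{\mu-p}=\norm v^2+O(\norm v^3)$.  So near any point of~$Z$, the
value $p$ is taken only on~$Z$, and
\begin{equation}
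  \label{eq:near}
  V=\frac1{2\norm{\mu-p}}+O\bigl(\norm{\mu-p}^{-1/2}\bigr).
\end{equation}

\begin{lemma}
  \label{lem:bound}
  Suppose $p_1,\dots,p_m\in\bR^3$ are distinct and that each
  $\mu^{-1}(p_i)$ is a union of codimension four components of the
  fixed-point set.  Then on $M'$
  \[
    V\geqslant\inf V+\sum_{i=1}^m\frac1{2\norm{\mu-p_i}}.
  \]
\end{lemma}

\begin{proof}
  Let $h$ be the sum on the right.  It is harmonic on $M'$ and
  superharmonic on~$M$, and $\inf h=0$ by Lemma~\ref{lem:onto}.  For
  $0<\delta<1$, the positive part of $(1-\delta)h+\inf V-V$ vanishes
  near each fixed point, by \eqref{eq:near} or because $h$ is bounded
  there.  It therefore extends to a subharmonic function on~$M$.  This
  is at most~$h$, so it is zero by Lemma~\ref{lem:liouville}.  Now let
  $\delta\to0$.
\end{proof}

\begin{proposition}
  \label{prop:four}
  For an effective tri-Hamiltonian circle action on~$M$, each
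  codimension four component $Z$ of the fixed-point set is a whole fibre
  of~$\mu$.
\end{proposition}

\begin{proof}
  Take $\mu(Z)=0$ and write $t=\mu_1$, $w=\mu_\bC$ and
  $h=1/(2\norm\mu)$.  By a \emph{line} we will mean a flow line of $IX$
  in~$M'$.  Along a line, $w$ is constant, $t$ increases, and the
  elements of time and arc-length are $V\,dt$ and $V^{1/2}\,dt$.  A
  half-line of finite length converges to a fixed point.

  We first describe the lines near a point $z\in Z$.  Choose a compact
  neighbourhood $U_1$ of~$z$ on which \eqref{eq:near} holds and in which
  $X$ and $\mu$ vanish only on~$Z$.  By \eqref{eq:near}, a piece of a
  line in $U_1\cap\{\abs t\leqslant\eps\}$ has length $O(\eps^{1/2})$.
  So there are $\eps>0$ and an open neighbourhood
  $U\subset\{\abs t<\eps\}$ of~$z$ such that lines through $U$ stay in
  $U_1$ while $\abs t\leqslant\eps$.  Follow such a line backwards from
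  a point of~$U$.  If $w\ne0$, it reaches $t=-\eps$.  If $w=0$ and
  initially $t>0$, then $t$ remains positive and the line converges to a
  point of~$Z$.

  Next we show that $\mu^{-1}(0)$ does not meet~$M'$.  As $\mu$ is open,
  there is an $x_0\in U$ with $w=0$ and $t=t_0>0$.  Let $W$ be the
  component of $M'\cap\{w=0\}$ containing~$x_0$.  The line through $x_0$
  takes each value $t\in(0,t_0]$, so by Proposition~\ref{prop:regular}
  \begin{equation}
    \label{eq:W}
    M'\cap\{w=0,\ 0<t\leqslant t_0\}\subset W.
  \end{equation}
  The lines through all points of $W$ near $x_0$ miss $t=0$.
  Lemma~\ref{lem:kiselman}(ii) then implies that $t$ has no zero on~$W$,
  so $t>0$ on~$W$.  A point of $M'\cap\mu^{-1}(0)$ would flow forwards
  into the set \eqref{eq:W} and so would lie in~$W$.  Hence there is no
  such point.

  By Lemma~\ref{lem:local}, $\mu^{-1}(0)$ is now a union of codimension
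  four components $Z_i$ of the fixed-point set.  So
  Lemma~\ref{lem:bound} gives $V\geqslant h$.  Let $W_i$ be the set of
  points of $W$ whose lines converge backwards to a point of~$Z_i$.
  These sets are disjoint.  By the local description at points of~$Z_i$
  and \eqref{eq:W}, they are open and non-empty.  We will show that the
  complement of their union in $W$ is locally pluripolar.  The union is
  then connected, so there is only one~$Z_i$.

  By Lemma~\ref{lem:kiselman}(i), $u=u_{-\eps}$ is
  quasi-plurisubharmonic on~$M'$.  At a point with $t(x)>0$, definition
  \eqref{eq:u} reads
  \[
    u(x)=-\int_{-\infty}^0\max\bigl(t(\varphi_sx)+\eps,0\bigr)\,ds.
  \]
  If this is finite, the line through $x$ takes every value
  $t\in(-\eps,t(x)]$, and $u(x)=-\int_{-\eps}^{t(x)}(t+\eps)V\,dt$.  For
  $w(x)\ne0$, put
  \[
    e(x)=\int_{-\eps}^{t(x)}(t+\eps)(V-h)\,dt\geqslant0,
  \]
  with $e(x)=+\infty$ when $u(x)=-\infty$.  Since
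  $h=\frac12(t^2+\abs w^2)^{-1/2}$, direct integration gives
  \begin{equation}
    \label{eq:tilde-u}
    \tilde u\coloneqq u-\eps\log\abs w=-e+O(1),
  \end{equation}
  where the last term is locally bounded on $\{t>0\}$.  So $\tilde u$ is
  bounded above near each point of the hypersurface~$W$.  As
  $\log\abs w$ is pluriharmonic where $w\ne0$, it follows that
  $\tilde u$ extends quasi-plurisubharmonically across~$W$, with value
  at each point of $W$ the upper limit from $\{w\ne0\}$.  Near~$x_0$ the
  function $e$ is bounded, by \eqref{eq:near} and the choice of~$U$.
  Thus $\tilde u(x_0)$ is finite, and $W\cap\{\tilde u=-\infty\}$ is
  locally pluripolar in~$W$.

  It remains to show that each $x\in W$ with $\tilde u(x)>-\infty$ lies
  in some~$W_i$.  By \eqref{eq:tilde-u}, there are $x_j\to x$ with
  $w(x_j)\ne0$ and $e(x_j)$ bounded.  Put $t_j=t(x_j)$.  Along the line
  through $x_j$ we then have $\int_0^{t_j}(V-h)\,dt\leqslant C$, with
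  $C$ independent of~$j$.  As $h\leqslant1/(2t)$ for $t>0$, this gives
  \[
    \int_0^{t_j}V^{1/2}\,dt\leqslant(Ct_j)^{1/2}+(2t_j)^{1/2},
    \qquad
    \int_\tau^{t_j}V\,dt\leqslant C+\tfrac12\log(t_j/\tau)
  \]
  for $0<\tau<t_j$.  These bound the length of the backward line in
  $\{t>0\}$ and the time it spends in $\{t>\tau\}$.  By continuity of
  the flow, both bounds pass to every compact piece of the backward line
  from~$x$, on which $t>0$.  So that line has finite length, and
  $t\to0$ along it.  It therefore converges to a point of $\mu^{-1}(0)$,
  as required.
\end{proof}

We can now finish the proof of Theorem~\ref{thm:main}.  Openness is in
Lemma~\ref{lem:local}.  We show by induction on $\dim T$, for all $M$ at
once, that each fibre $\mu^{-1}(p)$ is non-empty and connected.  The
case $\dim T=0$ is trivial.  Call $p$ \emph{exceptional} if some circle
$S\subset T$ has a codimension four fixed component $Z$ with
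$\mu^\fs(Z)=p|_\fs$.

If $p$ is exceptional, then $\mu^{-1}(p)\subset Z$ by
Proposition~\ref{prop:four}.  The manifold $Z$ is connected, complete,
hyperKähler and $T$-invariant.  The subgroup of $T$ fixing $Z$ pointwise
acts faithfully on a normal space, as an Abelian subgroup of
$\mathrm{Sp}(1)$ containing a circle, so it equals~$S$.  Thus $T/S$ acts
effectively on~$Z$, with moment map $\mu|_Z-p$, and the inductive
hypothesis applies.

If $p$ is not exceptional, then $M'\cap\mu^{-1}(p)$ is dense in
$\mu^{-1}(p)$ by Lemma~\ref{lem:local}.  In view of
Proposition~\ref{prop:regular}, we need only show that the fibre is
non-empty.  Write $T=T'\times S^1$, $\mu=(\mu',\nu)$ and $p=(p',q)$.
The set $P=(\mu')^{-1}(p')$ is non-empty by induction.  Since $p'$ is
not exceptional for~$T'$, there is an $x\in P$ at which $T'$ is locally
free.

We may arrange that $x\in M'$.  Indeed, otherwise the identity component
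of the stabiliser of $x$ is a circle, and near~$x$ the complement of
$M'$ is the fixed-point set $F$ of this circle.  Both $\mu'$ and
$\mu'|_F$ are submersions at~$x$, so $P\cap F$ has codimension at least
four in $P$ there, and we can move $x$ off~$F$.

By Sard's Theorem, there are $x_j\to x$ such that $\mu'(x_j)$ is a
regular value of~$\mu'$.  Let $Q_j$ be the component containing $x_j$ of
the hyperKähler quotient by $T'$ at this level.  Since $x\in M'$, the
length at $x_j$ of the residual Killing field on $Q_j$ has a positive
limit.  So Lemma~\ref{lem:onto} gives points $y_j\in M$, at bounded
distance from~$x$, with $\mu(y_j)=(\mu'(x_j),q)$.  By completeness, a
subsequence converges to a point of $\mu^{-1}(p)$.  This proves
Theorem~\ref{thm:main}.  \qed

\section{Potentials and twists}
\label{sec:twists}

We return to circle actions, which we take to be effective,
tri-Hamiltonian and of period~$2\pi$.  Let $c\geqslant0$ and let
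$p_i\in\bR^3$ be distinct points with
$\sum_i(1+\norm{p_i})^{-1}<\infty$.  Then
\begin{equation}
  \label{eq:VN}
  V_N(q)=c+\frac12\sum_i\frac1{\norm{q-p_i}}
\end{equation}
is harmonic away from the~$p_i$.  Unless it is zero, it is the potential
of a complete four-manifold~$N$ with metric
$V_N^{-1}\theta^2+V_N\,g_{\bR^3}$, where $\theta$ is a connection form
with $d\theta=-{*}dV_N$.  If there are no centres $p_i$, this is the
flat metric on $S^1\times\bR^3$.  Otherwise we get the Gibbons-Hawking
and Anderson-Kronheimer-LeBrun metrics for $c=0$, and their Taub-NUT
deformations for $c>0$.  Such a potential is present in every dimension.

\begin{theorem}
  \label{thm:potential}
  Let $X$ generate a circle action on a connected complete hyperKähler
  manifold~$M$.  Let $Z_i$ be the codimension four components of the
  fixed-point set, and put $p_i=\mu(Z_i)$ and $c=\inf\norm X^{-2}$.
  Then the $p_i$ are distinct, $Z_i=\mu^{-1}(p_i)$, the series
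  \eqref{eq:VN} converges, and
  \[
    \norm X^{-2}\geqslant V_N\circ\mu\qquad\text{on $M'$.}
  \]
  If $\bH X$ is parallel on $M'$, then equality holds everywhere.
  Otherwise the inequality is strict everywhere.
\end{theorem}

\begin{proof}
  The first two claims are Proposition~\ref{prop:four}.  Applying
  Lemma~\ref{lem:bound} to each finite set of indices gives the
  inequality.  In particular, the series converges at some point, so
  $\sum_i(1+\norm{p_i})^{-1}<\infty$.

  The function $f=V-V_N\circ\mu$ is non-negative and superharmonic on
  the connected set~$M'$, so it is positive or identically zero.  In the
  latter case $V$ is harmonic, and $\bH X$ is parallel by~\eqref{eq:V}.

  Conversely, suppose $\bH X$ is parallel.  Then $f$ is harmonic
  on~$M'$.  Also $\nabla X$ has rank at most four everywhere, so each
  fixed component is one of the~$Z_i$.  By \eqref{eq:near}, for $\eps>0$
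  the function $\max(f-\eps V,0)$ vanishes near the fixed-point set, so
  it extends subharmonically to~$M$.  It is at most $V-c$, so it is zero
  by Lemma~\ref{lem:liouville}.  Hence $f=0$.
\end{proof}

In dimension four $\bH X=TM$ on~$M'$, so equality holds.  We recover
\cite[Theorem~3.1]{Swann}, and need not assume that the symmetry is
periodic or Hamiltonian.

\begin{corollary}
  A connected complete hyperKähler four-manifold with a non-zero
  tri-holomorphic Killing field $X$ is either flat or isometric to one
  of the manifolds $N$ above.
\end{corollary}

\begin{proof}
  Let $M$ be the universal cover.  As in \S\ref{sec:abelian}, the
  closure of the flow of $X$ on $M$ is tri-Hamiltonian.  Its moment map
  is surjective, so this group has dimension one.  If it is~$\bR$, then
  it acts freely, and Theorem~\ref{thm:potential} for $M/\bZ$ shows that
  $\norm X$ is constant.  Then $X$ is parallel by
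  Lemma~\ref{lem:formulae}, and the metric is flat.  The same holds for
  a circle without fixed points.

  Otherwise, after scaling~$X$, we have a circle action with
  $V=V_N\circ\mu$ and at least one centre.  The action is free on~$M'$,
  since stabilisers there fix the frame $X,IX,JX,KX$.  The fibres of
  $\mu$ are connected, so $M'\to\bR^3\setminus\{p_i\}$ is a principal
  circle bundle, and the metric has the Gibbons-Hawking form with
  potential~$V_N$.  As the base is simply-connected, the curvature
  determines the bundle and connection.  So $M=N$.  A deck
  transformation changes $\mu$ by a translation preserving $\{p_i\}$.
  Convergence of \eqref{eq:VN} forces this translation to be zero.  The
  transformation then fixes the point $Z_1$, so it is the identity.
\end{proof}

Our last application is to the twists of \cite[\S7]{Swann}.  Write
$g_{\bH X}=\sum_{a=0}^3((I_aX)^\flat)^2$.  Two hyperKähler manifolds $M$
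and $\check M$ with circle actions are \emph{moment-harmonically
equivalent} if, after removing closed sets, the metric of $\check M$ is
the twist of $g+h\,g_{\bH X}$.  Here the removed sets lie locally in
pre-images of polar subsets of~$\bR^3$, and the deforming functions of
the twist and of its inverse are locally pull-backs of harmonic
functions.  With the normalisation of that section, the two moment maps
correspond under the twist, the inverse has deforming function $-h$, and
positivity of the metric says $V+h>0$.

For complete $M$ and $\check M$, it is shown in
\cite[Theorem~7.4]{Swann} that each $x\in M$ has a neighbourhood on
which $h=\psi_x\circ\mu$, with
\begin{equation}
  \label{eq:psi-local}
  \psi_x(q)=\frac\sigma{2\norm{q-\mu(x)}}+\phi_x(q).
\end{equation}
Here $\phi_x$ is harmonic, $\sigma\in\{-1,0,1\}$, and $\sigma=-1$ only
if $x$ lies on a codimension four component of the fixed-point set.  We
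can now make this global, and also determine the harmonic part.

\begin{theorem}
  \label{thm:twist}
  If $M$ and $\check M$ are connected, complete and moment-harmonically
  equivalent, then the deforming function is
  \[
    h=b+\sum_j\frac{\sigma_j}{2\norm{\mu-q_j}}
  \]
  for a constant $b\in\bR$, signs $\sigma_j=\pm1$, and distinct points
  $q_j\in\bR^3$ satisfying $\sum_j(1+\norm{q_j})^{-1}<\infty$.
\end{theorem}

\begin{proof}
  Since $\mu$ is open, the germ of $\psi_x$ at $\mu(x)$ is determined
  by~$h$, and it is locally constant as $x$ moves in a fibre.  By
  Theorem~\ref{thm:main}, these germs define one function $\psi$ on all
  of $\bR^3$, with $h=\psi\circ\mu$.  It is harmonic apart from a
  discrete set of poles $q_j$ of the form \eqref{eq:psi-local}.  The
  corresponding function for $\check M$ agrees with $-\psi$ on an open
  set, and hence everywhere.

  Let $\psi_\pm$ be the sum of the terms $1/(2\norm{q-q_j})$ with
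  $\sigma_j=\pm1$.  The negative poles are among the centres $p_i$
  for~$M$, and the positive poles are among those for~$\check M$.  So
  both sums converge by Theorem~\ref{thm:potential}, and
  $\phi=\psi-\psi_++\psi_-$ is harmonic on~$\bR^3$.  The inequality
  $V+h>0$ holds on a dense set, so on all of $M$
  \[
    \max(-\phi\circ\mu,0)\leqslant V+\psi_+\circ\mu.
  \]
  The left-hand side is subharmonic and the right-hand side is
  superharmonic, so Lemma~\ref{lem:liouville} shows that $\phi\circ\mu$
  is bounded below.  As $\mu$ is surjective, $\phi$ is bounded below
  on~$\bR^3$, and is therefore constant.
\end{proof}

Thus $h=(V_{N_+}-V_{N_-})\circ\mu$ for two potentials of the
form~\eqref{eq:VN}, either of which may be zero.  By \cite[Theorem~4.3
and Corollary~5.3]{Swann}, the two terms are the deforming functions of
the general modification by $N_+$ and of the inverse of the general
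modification by~$N_-$.  In the other direction,
Theorem~\ref{thm:potential} shows that $g-V_N(\mu)\,g_{\bH X}$ is
positive definite on $M'$ unless $\bH X$ is parallel.  We have not
addressed whether its twist always extends to a complete metric.

\begin{thebibliography}{99}

\bibitem{AKL}
M.~T. Anderson, P.~B. Kronheimer, and C.~LeBrun, \emph{Complete
Ricci-flat Kähler manifolds of infinite topological type}, Comm. Math.
Phys. \textbf{125} (1989), 637--642.

\bibitem{Atiyah}
M.~F. Atiyah, \emph{Convexity and commuting Hamiltonians}, Bull. London
Math. Soc. \textbf{14} (1982), 1--15.

\bibitem{BLP}
M.~Benyounes, E.~Loubeau, and R.~Pantilie, \emph{Harmonic morphisms and
moment maps on hyper-Kähler manifolds}, arXiv:1304.5028.

\bibitem{Bielawski}
R.~Bielawski, \emph{Complete hyper-Kähler $4n$-manifolds with a local
tri-Hamiltonian $\bR^n$-action}, Math. Ann. \textbf{314} (1999),
505--528.

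\bibitem{BB}
A.~Björn and J.~Björn, \emph{Nonlinear potential theory on metric
spaces}, EMS Tracts in Mathematics, vol.~17, European Mathematical
Society, 2011.

\bibitem{DS}
A.~Dancer and A.~Swann, \emph{Hypertoric manifolds and hyperKähler
moment maps}, Special metrics and group actions in geometry, Springer,
2017, arXiv:1607.04078.

\bibitem{GKMS}
F.~Galaz-García, M.~Kell, A.~Mondino, and G.~Sosa, \emph{On quotients of
spaces with Ricci curvature bounded below}, J. Funct. Anal.
\textbf{275} (2018), 1368--1446.

\bibitem{GH}
G.~W. Gibbons and S.~W. Hawking, \emph{Gravitational multi-instantons},
Phys. Lett. \textbf{B78} (1978), 430--432.

\bibitem{HH}
P.~Heinzner and A.~Huckleberry, \emph{Kählerian potentials and convexity
properties of the moment map}, Invent. Math. \textbf{126} (1996),
65--84.

\bibitem{HKLR}
N.~J. Hitchin, A.~Karlhede, U.~Lindström, and M.~Roček,
\emph{HyperKähler metrics and supersymmetry}, Comm. Math. Phys.
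\textbf{108} (1987), 535--589.

\bibitem{Kiselman}
C.~O. Kiselman, \emph{The partial Legendre transformation for
plurisubharmonic functions}, Invent. Math. \textbf{49} (1978),
137--148.

\bibitem{Liu}
G.~Liu, \emph{Three-circle theorem and dimension estimate for
holomorphic functions on Kähler manifolds}, Duke Math. J. \textbf{165}
(2016), 2899--2919.

\bibitem{Rajala}
T.~Rajala, \emph{Local Poincaré inequalities from stable curvature
conditions on metric spaces}, Calc. Var. Partial Differential Equations
\textbf{44} (2012), 477--494.

\bibitem{SY}
R.~Schoen and S.-T. Yau, \emph{Conformally flat manifolds, Kleinian
groups and scalar curvature}, Invent. Math. \textbf{92} (1988), 47--71.

\bibitem{SW}
E.~M. Stein and G.~Weiss, \emph{On the theory of harmonic functions of
several variables.~I}, Acta Math. \textbf{103} (1960), 25--62.

\bibitem{Swann}
A.~Swann, \emph{Twists versus modifications}, Adv. Math. \textbf{303}
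(2016), 611--637, arXiv:1512.06343.

\bibitem{Yau}
S.-T. Yau, \emph{Harmonic functions on complete Riemannian manifolds},
Comm. Pure Appl. Math. \textbf{28} (1975), 201--228.

\end{thebibliography}

\end{document}
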